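\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newenvironment{proof}[1][Proof]{\par\addvspace{2mm}\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\vspace{4mm}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bo}{{\mathfrak O}}
\newcommand{\D}{{\mathfrak D}}
\newcommand{\bp}{{\mathfrak P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Direct Formula for Self-Dual Integral Normal Bases in Abelian Extensions of Finite and Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A normal basis of a Galois extension is self-dual if it is orthonormal for the trace form. Pickett constructed such bases for all extensions of finite fields that have one. For odd $p$, he also constructed them for the square root of the inverse different of every weakly ramified abelian extension of $p$-adic fields of odd degree.

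We derive both results from one formula, which starts from a primitive element and is checked by orthogonality of characters and a binomial series. No normal basis is needed in advance and no norm equation is solved. Unramified, tame and wild extensions are treated together, and $p=2$ is allowed.
\end{abstract}

\section{Introduction}

Throughout, $L/K$ denotes an abelian field extension of finite degree $n$, with Galois group $G$ and trace form $T_{L/K}(x,y)=\Tr_{L/K}(xy)$. We write $u\circ x$ for the action of $u\in K[G]$ on $x\in L$, and $u\mapsto\bar u$ for the $K$-linear involution of $K[G]$ that inverts the elements of $G$. Put
\[R(x)=\sum_{g\in G}T_{L/K}(x,g(x))\,g.\]
We call $x$ \emph{self-dual} if $R(x)=1$. Its conjugates are then orthonormal, so they form a normal basis. If $K$ is a finite extension of $\Q_p$ and the inverse different $\D_{L/K}^{-1}$ is the square of a fractional ideal, we denote that ideal by $A_{L/K}$.

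In \cite{Pickett}, Pickett obtains the following results.
\begin{enumerate}
\item[(A)] A construction of a self-dual element when $K$ is finite and either $n$ is odd, or $K$ has characteristic $2$ and $n\equiv2\bmod 4$.
\item[(B)] A construction of a self-dual generator of $A_{L/K}$ over $\bo_K[G]$ when $K$ is a finite extension of $\Q_p$, both $p$ and $n$ are odd, and $L/K$ is weakly ramified (its second ramification group is trivial).
\item[(C)] The theorem behind these constructions, \cite[Theorem 2.5]{Pickett}: for every generator $b$ of $A_{L/K}$ in (B) there is $u\in\bo_K[G]^\times$ with $R(b)=u\bar u$, and $u^{-1}\circ b$ is a self-dual generator. The same holds for normal basis generators of odd degree extensions of finite fields.
\end{enumerate}
We give a short proof of all three, with no restriction on $p$. This includes the unramified $2$-adic construction left open in \cite[Remark 4.14]{Pickett}.

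Over finite fields, the existence criterion is due to Lempel and Weinberger \cite{LW}. Their construction, like Pickett's and its reformulation in \cite{APV}, transforms a given normal basis. Existence over general fields is treated by Bayer-Fluckiger and Lenstra \cite{BL}, and the hermitian structure of $A_{L/K}$ for tame abelian extensions by Erez and Morales \cite{EM}.

The earlier proofs of the local result have two stages. First one needs $A_{L/K}$ to be free. This is a theorem of Erez \cite{Erez}. The most elementary proof we know is Johnston's \cite{Johnston}, which enlarges $L$ until the Galois group splits, glues together unramified, tame and wild generators, and takes a trace. Then one has to pass to a self-dual generator. Fainsilber and Morales \cite{FM} do this with an injectivity theorem for hermitian forms over orders. Pickett proves (C) with Tate cohomology. To make it explicit he solves norm equations in the simple factors of a group algebra and treats each type of ramification separately, using Lubin--Tate theory in the totally ramified cases.

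Here we write down a self-dual element first, and both freeness and (C) are consequences. Let $M$ be the field fixed by the Sylow $p$-subgroup of $G$. The element is
\[y=R(wz)^{-1/2}\circ(wz),\qquad\text{where}\qquad z=\frac1{[M:K]}\sum_{\chi}\left\langle\frac{\rho_\chi}{\rho_{\chi^{-1}}}\right\rangle .\]
The sum is over the characters of $\Gal(M/K)$, the $\rho_\chi$ are Lagrange resolvents, and $w$ is an explicit product with $\Tr_{L/M}(w)=1$. Over a finite field the brackets do nothing. Over a local field they multiply by the power of a uniformiser of $K$ that brings the valuation closest to zero. This rounding preserves self-duality, and it reduces membership of $A_{L/K}$ to the addition of two valuations.

Several ingredients are borrowed. The normalisation by $R(x)^{-1/2}$ is Pickett's \cite[Proposition 4.9, Theorem 4.13]{Pickett}, and is a case of the usual lifting of hermitian forms modulo the radical (see \cite{Wall}). Multiplying and inverting resolvents is a standard technique, used for $A_{L/K}$ by Tsang \cite[\S4]{Tsang}. We believe that dividing a resolvent by its conjugate in odd degree is folklore at the level of fields, and we claim no priority for it. The element $w$ comes from Euler's trace formula. What we add is the rounding, and the way these ingredients combine into a single formula.

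Section \ref{key} contains the lemmas common to both settings. They are applied to finite fields in Section \ref{finite} and to local fields in Section \ref{local}. Beyond basic field theory, the only results quoted in the proofs are textbook facts about the different and the ramification groups.

\section{Key Results}\label{key}

Let $p$ be any prime. In this section $K$ is either a finite field of characteristic $p$, with $\bo=K$, or a finite extension of $\Q_p$, with $\bo=\bo_K$ its valuation ring. Fix an algebraic closure $\bar K$ containing $L$. Let $P$ be the Sylow $p$-subgroup of $G$, and put
\[M=L^P,\qquad H=\Gal(M/K),\qquad m=|H|,\qquad \hat H=\Hom(H,\bar K^\times).\]
As $p\nmid m$, the usual orthogonality relations hold for $\hat H$. We also regard its elements as characters of $G$ and of $\Gal(\bar K/K)$.

\begin{notation}
Let $t\in\bar K^\times$. If $K$ is finite, put $\langle t\rangle=t$. If $K$ is local, fix a uniformiser $\varpi$ of $K$, let $v$ be the valuation of $\bar K$ with $v(\varpi)=1$, and put $\langle t\rangle=\varpi^{-a}t$, where $a$ is the integer nearest to $v(t)$, ties being broken towards $0$.
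\end{notation}

For $\omega\in\Gal(\bar K/K)$ and any root of unity $\xi$, the definition gives
\begin{equation}\label{round}
\langle t^{-1}\rangle=\langle t\rangle^{-1},\qquad \langle\omega(t)\rangle=\omega(\langle t\rangle),\qquad\langle\xi t\rangle=\xi\langle t\rangle .
\end{equation}

Choose $\alpha\ne0$ with $L=K(\alpha)$. For $\chi\in\hat H$ the sums
\[\rho_{\chi,i}=\sum_{g\in G}\chi(g)^{-1}g(\alpha)^i\qquad(i=0,1,\ldots,n-1)\]
do not all vanish, because the Vandermonde matrix $(g(\alpha)^i)$ is invertible. Let $\rho_\chi$ be the first that is non-zero.

\begin{lemma}\label{average}
If $m$ is odd, then
\[z=\frac1m\sum_{\chi\in\hat H}\langle\rho_\chi/\rho_{\chi^{-1}}\rangle\]
lies in $M$ and is self-dual for $M/K$. If $K$ is local, then $v(z)\geq-1/2$.
\end{lemma}

\begin{proof}
Let $\omega\in\Gal(\bar K/K)$ and $\psi=\omega\chi$. Reindexing the sum shows that $\omega(\rho_{\chi,i})=\psi(\omega)\rho_{\psi,i}$ for every $i$, so $\omega(\rho_\chi)=\psi(\omega)\rho_\psi$. By (\ref{round}), the terms $t_\chi=\langle\rho_\chi/\rho_{\chi^{-1}}\rangle$ therefore satisfy
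\[\omega(t_\chi)=\psi(\omega)^2t_\psi\qquad\text{and}\qquad t_\chi t_{\chi^{-1}}=1.\]
Hence $\omega(z)=\frac1m\sum_{\psi}\psi(\omega)^2t_\psi$, which shows that $z\in M$. For $g\in H$ we obtain
\[T_{M/K}(z,g(z))=\frac1{m^2}\sum_{\chi,\psi}t_\chi t_\psi\,\psi(g)^2\sum_{h\in H}(\chi\psi)(h^2)=\frac1m\sum_\psi\psi(g^2)=\delta_{1,g}.\]
Here we used that squaring permutes $H$, so that only the terms with $\chi=\psi^{-1}$ survive. In the local case $v(m)=0$ and every $v(t_\chi)\geq-1/2$.
\end{proof}

To pass from $M$ to $L$ we need three formal identities. The symmetry and $G$-invariance of the trace form give
\begin{equation}\label{herm}
\overline{R(x)}=R(x),\qquad R(u\circ x)=u\bar uR(x)\qquad(x\in L,\ u\in K[G]).
\end{equation}
Next, if $F$ is the field fixed by a subgroup $Q\leq G$ and $x'=\Tr_{L/F}(x)$, then for $g\in G$
\begin{equation}\label{down}
\sum_{h\in Q}T_{L/K}(x,gh(x))=\Tr_{L/K}(x\,g(x'))=T_{F/K}(x',g(x'))
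\end{equation}
(compare \cite[Lemma 4.3]{Pickett}). Thus $x'$ is self-dual for $F/K$ exactly when $R(x)$ maps to $1$ in $K[G/Q]$.

\begin{lemma}\label{lift}
Let $|P|$ be odd. Suppose that $x\in L$, that $R(x)\in\bo[G]$, and that $\Tr_{L/M}(x)$ is self-dual for $M/K$. Then the series
\[R(x)^{-1/2}=\sum_{j\geq0}\binom{-1/2}{j}(R(x)-1)^j\]
defines an element of $\bo[G]$, and $R(x)^{-1/2}\circ x$ is self-dual. (If $P=1$, then $R(x)=1$ and we read the series as $1$.)
\end{lemma}

\begin{proof}
By (\ref{down}), $R(x)-1$ lies in the kernel of $\bo[G]\to\bo[G/P]$, which is generated by the elements $h-1$ with $h\in P$. This settles the case $P=1$. Otherwise $p$ is odd, so the coefficients $\binom{-1/2}{j}=(-4)^{-j}\binom{2j}{j}$ make sense in $\bo$. The $p$th power map is additive modulo $p$, whence $(R(x)-1)^{|P|}\in p\bo[G]$. So the series terminates if $K$ is finite and converges if $K$ is local. Its sum $s$ satisfies $\bar s=s$ and $s^2R(x)=1$, and (\ref{herm}) gives $R(s\circ x)=1$.
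\end{proof}

We shall take $x=wz$ with $\Tr_{L/M}(w)=1$. Elements of trace $1$ are supplied by Euler's formula.

\begin{lemma}\label{euler}
Let $F/E$ be a finite Galois extension, with $F=E(\beta)$ and $\beta\neq0$. Then
\[w_{F/E}(\beta)=\prod_{1\neq\sigma\in\Gal(F/E)}\left(1-\frac{\sigma(\beta)}\beta\right)^{-1}\]
has trace $1$ over $E$.
\end{lemma}

\begin{proof}
Let $\beta_1,\ldots,\beta_d$ be the conjugates of $\beta$. Compare the coefficients of $X^{d-1}$ in the interpolation formula $X^{d-1}=\sum_i\beta_i^{d-1}\prod_{j\neq i}(X-\beta_j)/(\beta_i-\beta_j)$.
\end{proof}

The last lemma shows that one self-dual element is all we need. Its first assertion is the observation of \cite[Lemma 8]{Pickett09}.

\begin{lemma}\label{generate}
Let $A$ be an $\bo[G]$-submodule of $L$ with $T_{L/K}(A,A)\subseteq\bo$, and let $y\in A$ be self-dual. Then $y$ is a free generator of $A$ over $\bo[G]$. For any generator $b$ of $A$, the equation $R(b)=u\bar u$ has the solution
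\[u=\sum_{g\in G}T_{L/K}(b,g(y))\,g\ \in\bo[G]^\times,\]
and for every solution $u\in\bo[G]^\times$ the element $u^{-1}\circ b$ is a self-dual generator of $A$.
\end{lemma}

\begin{proof}
Expanding any $b\in A$ in the orthonormal basis $(g(y))_{g\in G}$ of $L$ gives $b=u\circ y$, where $u\in\bo[G]$ is the displayed sum. So $y$ is a free generator. If $b$ is also a generator, then $u$ is a unit. The remaining claims follow from (\ref{herm}).
\end{proof}

\section{Finite Fields}\label{finite}

Let $K$ be a finite field of characteristic $p$. The following theorem gives (A) and the finite field part of (C).

\begin{theorem}\label{finite_theorem}
Let $z$ be as in Lemma \ref{average}, and define $y$ as follows.
\begin{enumerate}
\item If $n$ is odd, put $w=w_{L/M}(\alpha)$ and $y=R(wz)^{-1/2}\circ(wz)$.
\item If $p=2$ and $n\equiv2\bmod4$, let $F=K(\beta)$ be the quadratic subextension of $L/K$, and put $w=w_{F/K}(\beta)$ and $y=wz$.
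\end{enumerate}
Then $y$ generates a self-dual normal basis of $L/K$. Moreover, every normal basis generator $b$ satisfies $R(b)=u\bar u$ for some $u\in K[G]^\times$, and $u^{-1}\circ b$ is then self-dual.
\end{theorem}

\begin{proof}
In both cases $m$ is odd, so $z$ is self-dual for $M/K$. In the first case $\Tr_{L/M}(wz)=z$ by Lemma \ref{euler}, and Lemma \ref{lift} applies.

In the second case we argue as in \cite[\S3]{Pickett}. If $\sigma$ generates $\Gal(F/K)$, then
\[T_{F/K}(w,w)=\Tr_{F/K}(w)^2=1,\qquad T_{F/K}(w,\sigma(w))=2w\sigma(w)=0.\]
Since $G=\Gal(F/K)\times H$, we get $T_{L/K}(y,g(y))=T_{F/K}(w,g(w))\,T_{M/K}(z,g(z))=\delta_{1,g}$.

The last assertion is Lemma \ref{generate} with $A=L$.
\end{proof}

\begin{remark}\label{finite_necessity}
It is known that no other degree admits a self-dual element $y$; see \cite{LW} and \cite[\S1.3]{APV}. We recall why. By (\ref{down}), it suffices to exclude quadratic extensions in characteristic other than $2$, and cyclic quartic extensions. Let $\sigma$ generate the Galois group. In the first case $T_{L/K}(y,\sigma(y))=2y\sigma(y)\ne0$. In the second, $T_{L/K}(y,\sigma(y))=c\,\sigma(c)$ with $c=y+\sigma^2(y)$, and $c\neq0$ because the conjugates of $y$ are linearly independent.
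\end{remark}

\section{Local Fields}\label{local}

Let $K$ be a finite extension of $\Q_p$, where $p$ is any prime. Let $\pi$ be a uniformiser of $L$, let $v_L$ be the valuation with $v_L(\pi)=1$, and let $G_i$ be the ramification groups in the lower numbering. We use three facts from \cite[IV, \S\S1--2]{Serre}: the group $G_1$ is the Sylow $p$-subgroup of the inertia group $G_0$; an element $\sigma\in G_0$ lies in $G_i$ if and only if $v_L(1-\sigma(\pi)/\pi)\geq i$; and Hilbert's formula
\begin{equation}\label{hilbert}
v_L(\D_{L/K})=\sum_{i\geq0}(|G_i|-1)
\end{equation}
holds. In particular $A_{L/K}$ exists when $n$ is odd. It is stable under $G$, and the trace form takes values in $\bo_K$ on it because $A_{L/K}^2=\D_{L/K}^{-1}$.

Put $N=L^{G_1}$. The inertia group of $L/M$ is $G_0\cap P=G_1$, so $L=N(\pi)$ is totally ramified over $N$ and $N/M$ is unramified. Choose $\zeta\in\bo_N^\times$ whose residue class generates the residue field of $N$. Then $N=M(\zeta)$, and the conjugates of $\zeta$ over $M$ have distinct residue classes. We can now prove (B) and the local part of (C).

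\begin{theorem}\label{local_theorem}
Suppose that $n$ is odd and $G_2=1$. Let $z$ be as in Lemma \ref{average} and put $w=w_{L/N}(\pi)\,w_{N/M}(\zeta)$. Then
\[y=R(wz)^{-1/2}\circ(wz)\]
is self-dual and freely generates $A_{L/K}$ over $\bo_K[G]$. Moreover, every generator $b$ of $A_{L/K}$ satisfies $R(b)=u\bar u$ for some $u\in\bo_K[G]^\times$, and $u^{-1}\circ b$ is then a self-dual generator.
\end{theorem}

\begin{proof}
The element $w_{N/M}(\zeta)$ is a unit. Since $G_2=1$, each of the $|G_1|-1$ factors of $w_{L/N}(\pi)$ has valuation $-1$. Thus $v_L(w)=1-|G_1|$.

Lemma \ref{average} gives $v_L(z)\geq-|G_0|/2$. As $z\in M$, its valuation is a multiple of $|G_1|$, and $|G_0|/|G_1|$ is odd. So in fact $v_L(z)\geq(|G_1|-|G_0|)/2$. Adding, and using (\ref{hilbert}), we find
\[v_L(wz)\geq1-\frac{|G_0|+|G_1|}2=v_L(A_{L/K}).\]

Hence $wz\in A_{L/K}$, and so $R(wz)\in\bo_K[G]$. Applying Lemma \ref{euler} twice gives $\Tr_{L/M}(wz)=z$, which is self-dual for $M/K$. By Lemma \ref{lift}, $y$ is a self-dual element of $A_{L/K}$. Lemma \ref{generate} gives the rest.
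\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{local_theorem} are known to be necessary, by \cite[Theorem 6.1]{BL} and \cite[Theorem 1]{Erez}, so the construction covers every abelian extension that has such a basis. For completeness, suppose that $A_{L/K}$ has a self-dual generator. The quadratic case of Remark \ref{finite_necessity} shows that $n$ is odd. Transitivity of the different and freeness over $\bo_K[G_1]$ give
\[\Tr_{L/N}(A_{L/N})\,A_{N/K}=\Tr_{L/N}(A_{L/K})=A_{L/K}\cap N\supseteq A_{N/K}.\]
So $\Tr_{L/N}(A_{L/N})$ is not contained in the maximal ideal $\bp_N$. This means that $A_{L/N}\not\subseteq\bp_N\D_{L/N}^{-1}$, that is, $v_L(\D_{L/N})<2|G_1|$. Hilbert's formula for $L/N$ now gives $|G_2|<3$, and so $G_2=1$.
\end{remark}

\begin{remark}
If $L/K$ is totally and tamely ramified of odd degree, we may choose $\varpi$ and $\alpha$ with $\alpha^n=\varpi$. The $\rho_\chi$ are then the elements $n\alpha^i$ with $0\leq i<n$, and the formula reduces to $y=\frac1n\sum_{|j|<n/2}\alpha^j$. This is the generator found in \cite[Theorem 4.7]{Pickett}.
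\end{remark}

\end{document}
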